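\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf\huge A short variational proof of the band\\[6pt] estimates in a thin cubic lattice}\\[14pt]
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}
\vspace{0.2cm}

\noindent\textbf{Abstract.} Chesnel and Nazarov have located the spectral bands of the Dirichlet Laplacian in a cubic lattice of square bars of width $\eps\ll1$, up to an exponentially small error for the first band and up to $O(\eps)$ for the others. We give a short self-contained proof of their theorem, with the same remainders. It rests on the max-min principle and on one inequality at the junction, which allows us to compare each bar with a slightly longer interval carrying Dirichlet conditions. No asymptotic expansion, scattering theory or non-resonance criterion is needed. The same inequality shows in a few lines that the junction has a single discrete eigenvalue and no threshold resonance.\\

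\noindent\textbf{Key words.} Quantum waveguide, thin periodic lattice, spectral bands, max-min principle, threshold resonance.

\section{Introduction}

The low spectrum of the Dirichlet Laplacian in a network of thin tubes is governed by the unbounded domain $\Om$ that one sees after magnifying a node. Discrete eigenvalues in $\Om$ produce modes localized at the nodes. The next modes live on the edges. Grieser \cite{Grie08} and Molchanov and Vainberg \cite{MoVa07} showed by scattering theory that the edges decouple in the limit when $\Om$ has no threshold resonance, that is, no non zero bounded solution at the bottom of the essential spectrum. Criteria for this property were given in \cite{Pank17,BaNa21}. Planar lattices are treated for example in \cite{Naza17}, and crosses of two circular cylinders in \cite{BaMaNa17,BaMaNa18}.

The cubic lattice of square bars was studied by Chesnel and Nazarov \cite{ChNa23}. Their argument has three stages. They first prove that $\Om$ has exactly one discrete eigenvalue, by means of symmetries and of a Friedrichs inequality of Bakharev, Matveenko and Nazarov whose constant solves a transcendental equation. They then repeat this analysis in a truncated junction and apply the criterion of \cite{Pank17} to exclude threshold resonances. Finally they obtain the bands from matched asymptotic expansions, which involve growing solutions in $\Om$ and a polarization matrix. For the error estimates, they refer to the proofs written by Nazarov for similar problems.

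In the present note, we bound the Floquet eigenvalues directly. We show that a single constraint, zero mean in the central cube, makes the energy above the threshold control the first transverse mode at the entrance of each branch. This boundary term is exactly the energy needed to continue the mode linearly to zero over a fixed distance. Hence the eigenvalues are bounded from below by those of three Dirichlet intervals of length $1+O(\eps)$, with a shift of one in the numbering. Explicit test functions give the matching upper bound. The first band requires only a cut-off function.

Several ingredients come from earlier work. The proof of Lemma \ref{LemCube} adapts the idea of \cite[\S3]{ChNa23}: even functions are handled by the Neumann gap of the cube, and odd ones draw energy from the four lateral branches. Here it is used once, for arbitrary functions, and its only numerical input is $9<\pi^2<10$. The function $w$ in (\ref{DefW}) comes from the tilted square argument, which \cite{ChNa23} recalls and attributes to \cite{ScRW89,ABGM91}. The closest method is that of Post \cite{Post05}. He projects on the first transverse mode and controls its trace by the energy in the node, under a smallness assumption which excludes discrete eigenvalues. He then subtracts this trace with a cut-off function, which leaves an error $O(\eps^{1/2})$. In \cite{KhOP20}, his method is extended to a Robin problem with localized modes through estimates of distances between eigenspaces. In our proof, the zero mean constraint replaces such estimates, and extending the mode instead of cutting it gives the error $O(\eps)$. This extension is a variational form of the familiar extrapolation length of a Robin condition.

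Section \ref{SecResults} contains the statements. In Section \ref{SecDiscrete}, we prove the inequality at the junction and count the discrete eigenvalues. Section \ref{SecThreshold} deals with threshold resonances and is not used afterwards. The main theorem is proved in Section \ref{SecBands}. Two 1D inequalities are checked in the Appendix.

\section{Notation and main results}\label{SecResults}

Set $I:=(-1/2;1/2)$, $S:=I^2$, $Q:=I^3$ and $\N^\ast:=\{1,2,\dots\}$. For $\eps\in(0;1)$, the junction and the lattice are
\[
\Om:=(\R\times I\times I)\cup(I\times\R\times I)\cup(I\times I\times\R),\qquad
\Pi^\eps:=\bigcup_{\iota\in\Z^3}(\iota+\eps\,\Om).
\]
We denote by $A^\Om$ and $A^\eps$ the Dirichlet Laplacians in these domains. Functions are complex valued and $\|\cdot\|_G$ is the norm of $\mL^2(G)$. We omit $G$ when it is the whole domain of the function.

The junction consists of the cube $Q$ and of the six branches
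\[
\cL_j:=\{x\in\Om\,|\,x_j>1/2\},\qquad \cL_{j+3}:=\{x\in\Om\,|\,x_j<-1/2\},\qquad j=1,2,3.
\]
In $\cL_j$ and $\cL_{j+3}$, we write $z:=|x_j|-1/2$ and call $y\in S$ the pair formed by the two other coordinates. Let $(U_n)$ be a real orthonormal basis of Dirichlet eigenfunctions of $S$, with eigenvalues
\[
\tau_1=2\pi^2<\tau_2=5\pi^2\le\tau_3\le\dots
\]
and $U_1(y)=2\cos(\pi y_1)\cos(\pi y_2)$. As usual for cylindrical branches, the essential spectrum of $A^\Om$ is $[2\pi^2;+\infty)$.

For $h>0$, let $\Om_h:=\Om\cap(-h-1/2;h+1/2)^3$ be the junction with its branches cut at $z=h$. For $\eta\in[0;2\pi)^3$, define
\[
\begin{array}{rcl}
\cH_h&:=&\{u\in\mH^1(\Om_h)\,|\,u=0\mbox{ on }\partial\Om_h\cap\partial\Om\},\\[3pt]
\cH_h(\eta)&:=&\{u\in\cH_h\,|\,u|_{x_j=-h-1/2}=e^{i\eta_j}u|_{x_j=h+1/2},\ j=1,2,3\}.
\end{array}
\]
Let $\lambda_1(\eta)\le\lambda_2(\eta)\le\dots$ be the eigenvalues, repeated according to multiplicity, of the form $\|\nabla u\|^2$ on $\cH_h(\eta)\subset\mL^2(\Om_h)$. We use the max-min principle \cite[\S10.2]{BiSo87} in the following form. If $\|\nabla u\|^2\le M\|u\|^2$ on a subspace of dimension $k$, then $\lambda_k(\eta)\le M$. If $\|\nabla u\|^2\ge M\|u\|^2$ on a subspace defined by $k-1$ linear conditions, then $\lambda_k(\eta)\ge M$.

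The periodicity cell of $\Pi^\eps$ is $\eps\,\Om_h$ with
\begin{equation}\label{Scaling}
2h+1=1/\eps .
\end{equation}
For this $h$, the Floquet eigenvalues and the spectral bands of $A^\eps$ are
\[
\Lambda^\eps_k(\eta):=\eps^{-2}\lambda_k(\eta),\qquad \Upsilon^\eps_k:=\{\Lambda^\eps_k(\eta)\,|\,\eta\in[0;2\pi)^3\},\qquad k\in\N^\ast,
\]
and the spectrum of $A^\eps$ is the union of the $\Upsilon^\eps_k$ (see \cite{Kuch93}).

We shall prove the three statements below, which are Theorems 2.1, 2.3 and 2.4 of \cite{ChNa23}. The last one is the main result.

\begin{theorem}\label{ThmDiscrete}
The discrete spectrum of $A^\Om$ consists of one simple eigenvalue $\mu_1\in(0;2\pi^2)$.
\end{theorem}

\begin{theorem}\label{ThmThreshold}
Let $v$ be a bounded function in $\Om$ which belongs to $\cH_h$ for all $h>0$ and solves $-\Delta v=2\pi^2v$. Then $v\equiv0$.
\end{theorem}

\begin{theorem}\label{ThmMain}
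Set $\beta:=\sqrt{2\pi^2-\mu_1}$. For every $p\in\N^\ast$, one can find $\eps_p>0$ and $c_p>0$ such that
\[
\begin{array}{ll}
\Upsilon^\eps_1\subset\eps^{-2}\mu_1+\eps^{-2}e^{-\beta/\eps}(-c_1;c_1)&\quad\mbox{for }\eps\in(0;\eps_1],\\[6pt]
\Upsilon^\eps_{1+q+3(p-1)}\subset2\pi^2\eps^{-2}+p^2\pi^2+\eps\,(-c_p;c_p)&\quad\mbox{for }\eps\in(0;\eps_p],\ q=1,2,3.
\end{array}
\]
\end{theorem}

\noindent The proof also shows that one can take $c_p=Cp^2$ and $\eps_p=c/p$, with $C,c>0$ independent of $p$. The expansions of \cite[\S5]{ChNa23} describe in addition how the eigenvalues move with $\eta$ inside these intervals. This is not part of the theorem and we do not consider it.

\section{Discrete spectrum of $A^\Om$ and inequality at the junction}\label{SecDiscrete}

In this section, we prove Theorem \ref{ThmDiscrete}, together with the inequality on which the rest of the note relies. For $u$ defined in $\Om_h$ or in $\Om$, set
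\[
E(u):=\|\nabla u\|^2-2\pi^2\|u\|^2 .
\]
The prism $P:=\{x\in\R^3\,|\,|x_1|+|x_2|<1,\ |x_3|<1/2\}$ satisfies $Q\subset P\subset\Om_{1/2}$. Define
\begin{equation}\label{DefW}
w(x):=(\cos(\pi x_1)+\cos(\pi x_2))\cos(\pi x_3)\ \mbox{ in }P,\qquad w:=0\ \mbox{ in }\Om\setminus P.
\end{equation}
This function vanishes on $\partial P$, is positive in $Q$ and solves $-\Delta w=2\pi^2w$ in $P$. Thus $w\in\mH^1_0(\Om)$ and $E(w)=0$.

\begin{proposition}\label{PropExist}
The bottom of the spectrum of $A^\Om$ is smaller than $2\pi^2$.
\end{proposition}
\begin{proof}
Otherwise $E\ge0$ on $\mH^1_0(\Om)$. Then $w$ minimizes $E$, so it solves $-\Delta w=2\pi^2w$ in all of $\Om$ and is analytic there. This is impossible because $w$ vanishes outside $P$.
\end{proof}

\noindent We turn to lower bounds for $E$, starting in the cube. For $u\in\mH^1(Q)$, we identify each face of $Q$ with $S$ and subtract from the trace of $u$ on this face its orthogonal projection on $U_1$. This defines $u^\perp\in\mL^2(\partial Q)$. Set
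\[
B(u):=\|\nabla u\|^2_Q+5\,\|u^\perp\|^2_{\partial Q}.
\]

\begin{lemma}\label{LemCube}
There is $m>2\pi^2$ such that $B(u)\ge m\|u\|_Q^2$ for all $u\in\mH^1(Q)$ with $\int_Qu\,dx=0$.
\end{lemma}
\begin{proof}
The reflections $x_j\mapsto-x_j$ preserve $B$ and $\|\cdot\|_Q^2$. Therefore $u$ is a sum of eight functions of zero mean, each even or odd in each variable, which are orthogonal for both forms. It suffices to treat one such function.

If $u$ is even in all variables, its expansion in the Neumann basis $\prod_{j}\cos(n_j\pi(x_j+1/2))$ involves only even $n_j$, not all zero. Hence $\|\nabla u\|_Q^2\ge4\pi^2\|u\|_Q^2$.

Otherwise $u$ is odd in some variable, say $x_1$. Then $\|\partial_{x_1}u\|^2_Q\ge\pi^2\|u\|^2_Q$. On the four faces $x_2=\pm1/2$, $x_3=\pm1/2$, the trace of $u$ is odd in $x_1$, so that $u^\perp=u$ there. Applying (\ref{Ineq2}) in the variables $x_2$ and $x_3$, we get $B(u)\ge(\pi^2+2\kappa)\|u\|^2_Q$, where $\kappa>\pi^2/2$.
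\end{proof}

\noindent For $u\in\cH_h$ and $j=1,\dots,6$, we isolate the first transverse mode in $\cL_j\cap\Om_h$ by writing
\begin{equation}\label{Decomp}
u=f_j(z)\,U_1(y)+g_j(z,y),\qquad\int_Sg_j(z,y)\,U_1(y)\,dy=0,\qquad 0<z<h.
\end{equation}
Note that $\|u\|^2=\|u\|_Q^2+\sum_{j=1}^6(\|f_j\|^2+\|g_j\|^2)$.

\begin{proposition}\label{PropKey}
There is $\delta\in(0;1]$ such that for all $h\ge5$ and all $u\in\cH_h$ with $\int_Qu\,dx=0$,
\begin{equation}\label{Key}
E(u)\ge\sum_{j=1}^6\Big(\|f_j'\|^2+\delta\,|f_j(0)|^2\Big)+\delta\Big(\|u\|_Q^2+\sum_{j=1}^6\|g_j\|^2\Big).
\end{equation}
\end{proposition}
\begin{proof}
Since $\tau_2-\tau_1=3\pi^2>27$, the contribution of the branch $\cL_j$ to $E(u)$ is at least
\[
\|f_j'\|^2+\|\partial_zg_j\|^2+27\,\|g_j\|^2\ \ge\ \|f_j'\|^2+\|g_j\|^2+5\,\|g_j(0,\cdot)\|_S^2 ,
\]
where we used (\ref{Ineq1}) in the variable $z$. The six traces $g_j(0,\cdot)$ make up $u^\perp$. Adding the contribution of $Q$, we find
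\[
E(u)\ge B(u)-2\pi^2\|u\|_Q^2+\sum_{j=1}^6\big(\|f_j'\|^2+\|g_j\|^2\big).
\]
Lemma \ref{LemCube} gives $B(u)-2\pi^2\|u\|_Q^2\ge(1-2\pi^2/m)B(u)$, as well as $2B(u)\ge\|u\|^2_{\mH^1(Q)}$. By the trace theorem in $Q$, the latter quantity controls $\|u\|_Q^2+\sum_j|f_j(0)|^2$. None of the constants depends on $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDiscrete}]
Letting $h\to+\infty$ in (\ref{Key}), we see that $E\ge0$ on a subspace of codimension one of $\mH^1_0(\Om)$. So the spectral projector of $A^\Om$ on $(-\infty;2\pi^2)$ has rank at most one. By Proposition \ref{PropExist}, its rank is one. The corresponding eigenvalue is positive because $\mH^1_0(\Om)$ contains no non zero constant.
\end{proof}

\section{Absence of threshold resonance}\label{SecThreshold}

The following classical identity will serve here and for the first band. Assume that $u\in\cH_h$ solves $-\Delta u=\lambda u$ in $\Om_h$ with $\lambda\in\R$, and let $\chi$ be a real Lipschitz function which vanishes on the six ends $z=h$. Then $\chi u\in\mH^1_0(\Om_h)$. Testing the equation with $\chi^2\overline{u}$ and taking the real part yields
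\begin{equation}\label{CutOff}
\|\nabla(\chi u)\|^2=\lambda\,\|\chi u\|^2+\|u\nabla\chi\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmThreshold}]
As in \cite{Pank17}, we cut $v$ off slowly. For $h\ge5$, let $\chi$ be equal to $1$ in $\Om_1$ and to $(h-z)/(h-1)$ for $1\le z\le h$. Choose $t\in\mathbb{C}$ such that $\int_Q(v-tw)\,dx=0$. Since $\chi=1$ on $P$, the equation for $v$ tested with $w$ shows that $\chi v$ and $w$ are orthogonal for $E$. As $E(w)=0$, relations (\ref{Key}) and (\ref{CutOff}) give
\[
\delta\,\|v-tw\|^2_Q\le E(\chi v-tw)=E(\chi v)=\|v\nabla\chi\|^2\le\frac{6\sup|v|^2}{h-1}.
\]
Letting $h\to+\infty$, we obtain $v=tw$ in $Q$. By analyticity, $v=t(\cos(\pi x_1)+\cos(\pi x_2))\cos(\pi x_3)$ in all of $\Om$. The Dirichlet condition on the wall $x_2=1/2$ of $\cL_1$ forces $t=0$.
\end{proof}

\section{Bounds for the spectral bands}\label{SecBands}

We now prove Theorem \ref{ThmMain}. From the previous section, we keep only the identity (\ref{CutOff}). We fix $\eta\in[0;2\pi)^3$, take $\eps\le1/11$ and define $h$ by (\ref{Scaling}), so that $h\ge5$.

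\subsection{Study of $\Upsilon^\eps_1$}

\begin{proposition}\label{PropFirst}
Set $\rho:=4e^{-2\beta(h-1)}=4e^{3\beta}e^{-\beta/\eps}$. If $\rho\le1/2$, then $|\lambda_1(\eta)-\mu_1|\le2\rho$.
\end{proposition}
\begin{proof}
Let $\chi$ be equal to $1$ in $\Om_{h-1}$ and to $h-z$ for $h-1\le z\le h$. Suppose that $u\in\cH_h$ satisfies
\begin{equation}\label{Localized}
-\Delta u=\lambda u\ \mbox{ in }\Om_h,\qquad\|u\|^2_{\Om_{h-1}}\ge1-\rho,\qquad\|u\|^2_{\Om_h\setminus\Om_{h-1}}\le\rho .
\end{equation}
By (\ref{CutOff}), the Rayleigh quotient of $\chi u$ is at most $\lambda+\rho/(1-\rho)\le\lambda+2\rho$. This function belongs to $\cH_h(\eta)$ and, once extended by zero, to $\mH^1_0(\Om)$. Hence
\begin{equation}\label{Both}
\max(\lambda_1(\eta),\mu_1)\le\lambda+2\rho .
\end{equation}
We apply this observation to two functions.

First let $u$ be an eigenfunction of $A^\Om$ for $\lambda=\mu_1$, with $\|u\|_\Om=1$. In each branch, it has the form $\sum_na_ne^{-k_nz}U_n(y)$ with $k_n=\sqrt{\tau_n-\mu_1}\ge\beta$. Therefore $\|u\|^2_{\Om\setminus\Om_{h-1}}\le e^{-2\beta(h-1)}\le\rho$. Thus (\ref{Localized}) holds and $\lambda_1(\eta)\le\mu_1+2\rho$.

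Next let $\lambda$ be the minimum of the Rayleigh quotient on the whole space $\cH_h$, and $u$ a minimizer with $\|u\|=1$. We have $\lambda\le\lambda_1(\eta)$, so it remains to show that $\mu_1\le\lambda+2\rho$. We may assume that $\lambda\le\mu_1$. The function $u$ solves $-\Delta u=\lambda u$ with the Neumann condition at $z=h$. In each branch, it has the form $\sum_na_n\cosh(k_n(h-z))U_n(y)$ with $k_n=\sqrt{\tau_n-\lambda}\ge\beta$. For $s\in(0;1)$, we have
\[
\cosh(k_n(s+h-1))\ge\cosh(k_n(h-1))\cosh(k_ns)\ge\tfrac12\,e^{\beta(h-1)}\cosh(k_ns).
\]
Squaring, integrating in $s$ and summing over the modes and the branches, we get $\|u\|^2_{\Om_h\setminus\Om_{h-1}}\le\rho\,\|u\|^2_{\Om_1\setminus Q}\le\rho$. So (\ref{Localized}) holds again and (\ref{Both}) gives $\mu_1\le\lambda+2\rho$.
\end{proof}

\subsection{Study of $\Upsilon^\eps_k$, $k\ge2$}

\begin{proposition}\label{PropNext}
Let $\delta$ be the constant of Proposition \ref{PropKey} and set $a:=2/\delta-1$. For all $p\in\N^\ast$ such that $p\pi\eps\le\sqrt\delta$, we have
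\begin{equation}\label{TwoSided}
\frac{2\pi^2}{\eps^2}+\frac{p^2\pi^2}{(1+a\eps)^2}\ \le\ \Lambda^\eps_{3p-1}(\eta)\ \le\ \Lambda^\eps_{3p+1}(\eta)\ \le\ \frac{2\pi^2}{\eps^2}+\frac{p^2\pi^2}{(1-2\eps)^2}.
\end{equation}
\end{proposition}
\begin{proof}
Two opposite branches of the cell are the halves of one bar of the lattice. Accordingly, for $u\in\cH_h(\eta)$ and $j=1,2,3$, we glue the coefficients appearing in (\ref{Decomp}) by setting
\begin{equation}\label{Glue}
F_j(s):=\begin{array}{|ll}
f_j(s)&\mbox{ for }0\le s\le h\\[3pt]
e^{-i\eta_j}f_{j+3}(2h-s)&\mbox{ for }h\le s\le2h.
\end{array}
\end{equation}
For the first transverse mode, quasi-periodicity means exactly that the two values at $s=h$ agree. Thus $F_j\in\mH^1(0;2h)$.\\[6pt]
\textit{Upper bound.} For $j=1,2,3$ and $n=1,\dots,p$, consider the element of $\cH_h(\eta)$ which vanishes outside $\cL_j\cup\cL_{j+3}$, has $g_j=g_{j+3}=0$, and for which
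\[
F_j(s)=\sin\Big(n\pi\,\frac{s-1/2}{2h-1}\Big)\ \mbox{ in }(1/2;2h-1/2),\qquad F_j=0\ \mbox{ elsewhere}.
\]
These $3p$ functions vanish in $\Om_{1/2}$, which contains $P$. Together with $w$, they form a family of $3p+1$ elements of $\cH_h(\eta)$ which are orthogonal both in $\mL^2(\Om_h)$ and for $E$. Their quotients $E(u)/\|u\|^2$ are $n^2\pi^2/(2h-1)^2$, and $0$ for $w$. Hence $\lambda_{3p+1}(\eta)\le2\pi^2+p^2\pi^2/(2h-1)^2$. This is the right inequality in (\ref{TwoSided}) because $2h-1=(1-2\eps)/\eps$.\\[6pt]
\textit{Lower bound.} Let $u\in\cH_h(\eta)$. The interval $J:=(-1/\delta;2h+1/\delta)$ has length $\ell=(1+a\eps)/\eps$. Extend $F_j$ to a function of $\mH^1_0(J)$ which is affine on each of the two added segments. This extension depends linearly on $u$ and satisfies
\[
\|F_j'\|_J^2=\|f_j'\|^2+\|f_{j+3}'\|^2+\delta\,|f_j(0)|^2+\delta\,|f_{j+3}(0)|^2,\qquad\|F_j\|_J^2\ge\|f_j\|^2+\|f_{j+3}\|^2 .
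\]
In particular, the first sum in (\ref{Key}) is equal to $\sum_{j=1}^3\|F_j'\|^2_J$. Now impose $3p-2$ linear conditions on $u$: its mean over $Q$ is zero, and each of $F_1$, $F_2$, $F_3$ is orthogonal in $\mL^2(J)$ to the first $p-1$ Dirichlet eigenfunctions of $J$. Then $\|F_j'\|_J\ge(p\pi/\ell)\|F_j\|_J$. Since $(p\pi/\ell)^2\le(p\pi\eps)^2\le\delta$, inequality (\ref{Key}) gives
\[
E(u)\ge\frac{p^2\pi^2}{\ell^2}\sum_{j=1}^6\|f_j\|^2+\delta\Big(\|u\|_Q^2+\sum_{j=1}^6\|g_j\|^2\Big)\ge\frac{p^2\pi^2}{\ell^2}\,\|u\|^2 .
\]
Hence $\lambda_{3p-1}(\eta)\ge2\pi^2+p^2\pi^2/\ell^2$, which is the left inequality in (\ref{TwoSided}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The bounds of Propositions \ref{PropFirst} and \ref{PropNext} do not depend on $\eta$. The indices $1+q+3(p-1)$, $q=1,2,3$, are $3p-1$, $3p$ and $3p+1$. Moreover, for $\eps\le1/11$ we have $(1+a\eps)^{-2}\ge1-2a\eps$ and $(1-2\eps)^{-2}\le1+6\eps$. Both inclusions therefore hold with $c_p=Cp^2$ and $\eps_p=c/p$, where
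\[
C:=8e^{3\beta}+(2a+6)\pi^2,\qquad c:=\min\Big(\frac1{11},\ \frac{\sqrt\delta}{\pi},\ \frac{\beta}{3\beta+\ln8}\Big).
\]
The last entry in the minimum ensures that $\rho\le1/2$.
\end{proof}

\appendix
\section{Appendix: two 1D inequalities}

\begin{lemma}
Set $\kappa:=(1/\pi^2+1/10)^{-1}$. Then $\kappa>\pi^2/2$ and
\begin{align}
5\,|\phi(0)|^2&\le\int_0^5\big(|\phi'|^2+26\,|\phi|^2\big)\,dt,&&\forall\phi\in\mH^1(0;5),\label{Ineq1}\\
\kappa\int_I|\phi|^2\,dt&\le\int_I|\phi'|^2\,dt+5\big(|\phi(-1/2)|^2+|\phi(1/2)|^2\big),&&\forall\phi\in\mH^1(I).\label{Ineq2}
\end{align}
\end{lemma}
\begin{proof}
The bound on $\kappa$ is equivalent to $\pi^2<10$. For (\ref{Ineq1}), write
\[
5\,|\phi(0)|^2=-\int_0^5\big((5-t)|\phi|^2\big)'\,dt\le\int_0^5\big(|\phi|^2+10\,|\phi|\,|\phi'|\big)\,dt
\]
and use $10\,|\phi|\,|\phi'|\le25\,|\phi|^2+|\phi'|^2$.

For (\ref{Ineq2}), set $b:=|\phi(-1/2)|^2+|\phi(1/2)|^2$ and let $\psi$ be the affine function which agrees with $\phi$ at $\pm1/2$. By convexity, $\|\psi\|^2\le b/2$. Since $\phi-\psi\in\mH^1_0(I)$ and $\psi'$ is the mean of $\phi'$, we have $\pi\|\phi-\psi\|\le\|\phi'-\psi'\|\le\|\phi'\|$. The triangle and Cauchy--Schwarz inequalities then give
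\[
\|\phi\|^2\le\Big(\frac{1}{\pi}\,\|\phi'\|+\frac{1}{\sqrt{10}}\,\sqrt{5b}\Big)^2\le\Big(\frac1{\pi^2}+\frac1{10}\Big)\big(\|\phi'\|^2+5b\big).\qedhere
\]
\end{proof}

\end{document}
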